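\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\title{Reciprocal Sums of Progression-Free Sets\\ and the van der Waerden Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Let $f(k)$ be the supremum of $\sum_{a\in A}1/a$ over all sets $A$ of positive
integers with no $k$-term arithmetic progression, and let $W(k)$ be the two-color
van der Waerden number. Trivially $f(k)\geq \frac12\log W(k)$, and it is a problem of
Erd\H os to improve the constant $\frac12$. We prove that
$f(k)\geq (1-O(k^{-1/2}))\log W(k)$. The main step is the inequality
$r_k(MN)\geq (1-11/\sqrt k)\,r_k(M)\,r_k(N)$ for Szemer\'edi's function, valid for
all $M$ and $N$.
\end{abstract}

\section{Introduction}

For an integer $k\geq 3$, call a set of integers $k$-free if it contains no
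progression $x,x+d,\dots,x+(k-1)d$ with $d\neq 0$. We write $r_k(N)$ for the size of the
largest $k$-free subset of $\{1,\dots,N\}$, and we put
$$
f(k)\ =\ \sup_A\ \sum_{a\in A}\frac1a,
$$
where $A$ runs over the $k$-free sets of positive integers. The van der Waerden
number $W(k)$ is the least $N$ for which $\{1,\dots,N\}$ is not a union of two $k$-free
sets. Logarithms are natural unless a base is shown, and all implied constants are
absolute.

If we split $\{1,\dots,W(k)-1\}$ into two $k$-free sets, then one of them carries at
least half of the harmonic sum, and so
\begin{equation}\label{trivial}
f(k)\ >\ \frac12\log W(k).
\end{equation}
Erd\H os asked whether $f(k)/\log W(k)$ tends to infinity (see \cite{erdosgraham}).
This is Problem 169 in Bloom's list \cite{bloom}, which records that even replacing
$1/2$ in (\ref{trivial}) by any larger constant is open. Our main theorem solves this
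second problem.

\begin{theorem}\label{main_theorem}
For all sufficiently large $k$,
$$
f(k)\ \geq\ \left(1-O\left(\frac1{\sqrt k}\right)\right)\log W(k).
$$
More generally, if $k$ is sufficiently large, $N\geq 8$, and $r_k(N)\geq\alpha N$ with
$\alpha>0$, then
\begin{equation}\label{general}
f(k)\ \geq\ \left(1-O\left(\frac1k\right)\right)
\frac{\alpha}{1-\alpha+11\alpha/\sqrt k}\,(\log N-2).
\end{equation}
\end{theorem}

Since (\ref{trivial}) is strict for each $k$, it also follows that there is a constant
$c>1/2$ with $f(k)\geq c\log W(k)$ for every $k\geq3$. We do not prove that the ratio
tends to infinity; that question remains open.

Theorem \ref{main_theorem} rests on the fact that $r_k$ is nearly supermultiplicative
when $k$ is large, however large its arguments may be.

\begin{theorem}\label{product_theorem}
For all integers $k\geq3$ and $M,N\geq1$,
$$
r_k(MN)\ \geq\ \left(1-\frac{11}{\sqrt k}\right)r_k(M)\,r_k(N).
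$$
\end{theorem}

The familiar digit construction gives only $r_k(2MN)\geq r_k(M)r_k(N)$, which gives up
half of the density in order to prevent carries. A loss of order $1/k$ in Theorem
\ref{product_theorem} cannot be avoided: we have $r_k(k-1)=k-1$, whereas
$r_k((k-1)^2)\leq (k-1)^2-(k-2)$, because $\{1,\dots,(k-1)^2\}$ contains $k-2$ disjoint
runs of $k$ consecutive integers.
\bigskip

Let us recall what is known about the two sides of (\ref{trivial}) separately.
E. Berlekamp's colorings \cite{berlekamp} give a lower bound for $f(k)$ that is linear
in $k$, and J. Gerver \cite{gerver} proved that
\begin{equation}\label{gerver_bound}
f(k)\ \geq\ (1-o(1))\,k\log k.
\end{equation}
For small $k$ there are numerical constructions of J. Wr\'oblewski \cite{wroblewski} and
A. Walker \cite{walker}. The finiteness of $f(k)$ for every $k$ is equivalent to
Erd\H os's conjecture on sets with divergent reciprocal sum, a proof of which appears in
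the recent preprint \cite{openai1}. We do not use this, and our inequalities may be
read in $[0,\infty]$.

As for colorings, J. Fox and Z. Hunter \cite{foxhunter} showed that the three-color van
der Waerden numbers grow faster than exponentially, and the preprint \cite{openai2} gives
$W(k)>k^{ck}$ for some $c>0$ and all large $k$. The known upper bounds for $\log W(k)$,
such as that of W. T. Gowers \cite{gowers}, are vastly larger than the right side of
(\ref{gerver_bound}). So Theorem \ref{main_theorem} cannot be obtained by comparing
these estimates, and we must work from an extremal coloring whose structure is unknown.
\bigskip

\noindent {\bf Comments:} The closest earlier work is a lemma of Fox and Hunter
\cite[Section 2.2]{foxhunter}. They show that if $\epsilon$ is small,
$k>3^{1/\epsilon}$, and $p\geq k$ is prime, then some subset of
${\mathbb Z}/p{\mathbb Z}$ of density at most $4\epsilon$ meets every $k$-term progression
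that wraps around. The idea of combining Dirichlet's approximation theorem with a dilation
by ${\rm lcm}(1,\dots,H)$ appears in their proof, and their lemma could be used in place
of our Lemma \ref{arcs_lemma} to obtain the first assertion of Theorem \ref{main_theorem}
with a weaker error term. They need the least common multiple to be smaller than $k$,
which leads to a loss of order $1/\log k$. We allow it to be exponentially large in
$\sqrt k$, and we reach it by repeated doubling, at a cost of $4/k$ for each step.

The constant $1$ is the limit of our method. The extremal coloring enters only through
the fact that it has a color class of density at least $1/2$, and the function
$n\mapsto 2^{-\lceil \log n/\log N\rceil}$ is non-increasing, supermultiplicative, and
equal to $1/2$ at $n=N$, while its integral against $dn/n$ over $[1,\infty)$ is exactly
$\log N$.

\section{Proof of Theorem \ref{product_theorem}}

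From now on we write $r(N)$ for $r_k(N)$, and $\|x\|$ for the distance from $x$ to
${\mathbb Z}$. An arc is the image of a closed interval in ${\mathbb R}/{\mathbb Z}$.
Translates of $k$-free sets are $k$-free, and so
\begin{equation}\label{subadditive}
r(m+n)\ \leq\ r(m)+r(n).
\end{equation}
There is nothing to prove when $k\leq121$, so we assume that $k>121$.

We will take the numbers $a+Pb$, where $a$ and $b$ run over two $k$-free sets and the
base $P$ is barely larger than $M$. We then delete a small proportion of them, so as to
destroy every progression in which a carry occurs. We begin with a lemma about
progressions on the circle.

\begin{lemma}\label{sweep_lemma}
Let $z$ and $\theta=h/q+\beta$ be real numbers, where $h$ and $q$ are coprime integers
and $1\leq q\leq k/2$. Suppose that
$$
\frac2k\ \leq\ q|\beta|\ \leq\ \lambda.
$$
Then every arc of length $\lambda$ contains one of the points $z+i\theta$,
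$0\leq i\leq k-1$.
\end{lemma}

\noindent {\bf Proof of the Lemma.} After reflecting the circle if necessary, we may
assume that $\beta>0$. Let the arc be $[w,w+\lambda]$, and choose an integer $m$ such that
$$
y\ :=\ w-z-\frac mq\ \in\ [0,1/q).
$$
The interval $[y/\beta,\ y/\beta+q)$ contains $q$ consecutive integers, and one of these,
say $i$, satisfies $ih\equiv m\pmod q$. We have
$$
0\ \leq\ i\ <\ \frac1{q\beta}+q\ \leq\ k.
$$
Also,
$$
z+i\theta\ \equiv\ z+\frac mq+i\beta\ =\ w+(i\beta-y)\pmod 1,
$$
and $0\leq i\beta-y<q\beta\leq\lambda$.\ \ \ \ $\blacksquare$
\bigskip

Now put
$$
H\ =\ \lceil\sqrt k\,\rceil,\qquad Q\ =\ {\rm lcm}(1,2,\dots,H),\qquad
J\ =\ \lfloor\log_2Q\rfloor.
$$
Then $H\leq k/2$. By the Chebyshev-type estimate ${\rm lcm}(1,\dots,H)<3^H$ of Hanson
\cite{hanson}, we have $J\leq2H$.

\begin{lemma}\label{arcs_lemma}
Let $I_0$ be any arc of length $1/H$, and let $I_1,\dots,I_J$ be any arcs of length
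$4/k$. Suppose that the real numbers $z$ and $\theta$ satisfy
$$
2^j(z+i\theta)\ \notin\ I_j\qquad\mbox{for all } 0\leq i\leq k-1
\mbox{ and } 0\leq j\leq J.
$$
Then $\|Q\theta\|<4/k$.
\end{lemma}

\noindent {\bf Proof of the Lemma.} By Dirichlet's theorem we can write
$\theta=h/q+\beta$, where $h$ and $q$ are coprime, $1\leq q\leq H$, and
$q|\beta|\leq1/H$. Let $q_j$ be the denominator of $2^jh/q$ in lowest terms, so that
$$
k/2\ \geq\ q\ =\ q_0\ \geq\ q_1\ \geq\ \cdots\ \geq\ q_J\ \geq\ 1.
$$
We claim that
\begin{equation}\label{doubling}
q_j\,2^j|\beta|\ <\ \frac2k\qquad\mbox{for } j=0,1,\dots,J.
\end{equation}
For $j=0$ this follows from Lemma \ref{sweep_lemma} with $\lambda=1/H$, since the points
$z+i\theta$ miss $I_0$. Suppose that $1\leq j\leq J$ and that the claim holds for $j-1$.
Then
$$
q_j\,2^j|\beta|\ \leq\ 2\,q_{j-1}2^{j-1}|\beta|\ <\ \frac4k.
$$
If the left side were at least $2/k$, then Lemma \ref{sweep_lemma}, applied to $2^jz$ and
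$2^j\theta=2^jh/q+2^j\beta$ with $\lambda=4/k$, would place one of the points
$2^j(z+i\theta)$ in $I_j$. This proves (\ref{doubling}).

Finally, $q$ divides $Q$ and $Q<2^{J+1}$, so
$$
\|Q\theta\|\ \leq\ Q|\beta|\ \leq\ 2\,q_J2^J|\beta|\ <\ \frac4k.
\qquad\blacksquare
$$
\bigskip

Let $A\subseteq\{0,\dots,M-1\}$ and $B\subseteq\{0,\dots,N-1\}$ be $k$-free sets with
$|A|=r(M)$ and $|B|=r(N)$, and let
$$
P\ =\ \left\lfloor\frac{M}{1-4/k}\right\rfloor.
$$
Since $(1-4/k)P>M-1$, we have
\begin{equation}\label{P_bounds}
0\ \leq\ P-M\ \leq\ \frac{4M}{k-4}\qquad\mbox{and}\qquad\frac{4P}k\ <\ P-M+1.
\end{equation}
The numbers $a+Pb$ with $a\in A$ and $b\in B$ are distinct, and they lie in
$\{0,\dots,PN-1\}$. Given arcs $I_0,\dots,I_J$ as in Lemma \ref{arcs_lemma}, let $S$ be
the set of those $x=a+Pb$ for which
$$
\frac{2^jx}{QP}\ \notin\ I_j\qquad\mbox{for all } 0\leq j\leq J.
$$

\begin{lemma}\label{free_lemma}
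The set $S$ is $k$-free for every choice of the arcs. For some choice of the arcs,
$$
|S|\ \geq\ \left(1-\frac9{\sqrt k}-\frac8k\right)r(M)\,r(N).
$$
\end{lemma}

\noindent {\bf Proof of the Lemma.} Suppose that $x+id=a_i+Pb_i$ lies in $S$ for
$0\leq i\leq k-1$, where $a_i\in A$ and $b_i\in B$. Lemma \ref{arcs_lemma}, with
$z=x/(QP)$ and $\theta=d/(QP)$, gives $\|d/P\|<4/k$. So $d=Pu+v$ for some integers $u$
and $v$ with $|v|<4P/k$, and then $|v|\leq P-M$ by (\ref{P_bounds}).

For $0\leq i\leq k-2$, the integer $a_{i+1}-a_i-v$ is divisible by $P$, and its absolute
value is at most $(M-1)+(P-M)<P$. Therefore
$$
a_{i+1}-a_i\ =\ v\qquad\mbox{and}\qquad b_{i+1}-b_i\ =\ u.
$$
As $A$ and $B$ are $k$-free, we get $u=v=0$, and hence $d=0$.

For the second assertion, place each arc uniformly at random on the circle. Any given
number $a+Pb$ is then excluded from $S$ with probability at most
$$
\frac1H+\frac{4J}k\ \leq\ \frac1{\sqrt k}+\frac{8(\sqrt k+1)}k
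\ =\ \frac9{\sqrt k}+\frac8k,
$$
and for some placement $|S|$ is at least its expected value.\ \ \ \ $\blacksquare$
\bigskip

We have now shown that
\begin{equation}\label{longer}
r(PN)\ \geq\ \left(1-\frac9{\sqrt k}-\frac8k\right)r(M)\,r(N).
\end{equation}
It remains to shorten the interval from $PN$ to $MN$.

\begin{lemma}\label{shorten_lemma}
We have $r(PN)\leq(1+9/k)\,r(MN)$.
\end{lemma}

\noindent {\bf Proof of the Lemma.} Let $D=(P-M)N$, which we may assume to be positive,
and let $t=\lfloor(k-4)/8\rfloor$. Then $2tD\leq MN$ by (\ref{P_bounds}), and
$k/9\leq t<k$ because $k>121$.

Take a $k$-free set $F\subseteq\{0,\dots,D-1\}$ of size $r(D)$, and consider
$$
F'\ =\ \{a+2Db\ :\ a\in F,\ 0\leq b\leq t-1\}\ \subseteq\ \{0,\dots,MN-1\}.
$$
If elements $a_i+2Db_i$ of $F'$ form a $k$-term progression, then each
$a_i-2a_{i+1}+a_{i+2}$ is a multiple of $2D$ with absolute value less than $2D$, and so
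is zero. Thus the $a_i$ and the $b_i$ both form progressions. The first is constant
because $F$ is $k$-free, and the second is constant because $t<k$. So $F'$ is $k$-free,
and $r(MN)\geq t\,r(D)$. By (\ref{subadditive}),
$$
r(PN)\ \leq\ r(MN)+r(D)\ \leq\ \left(1+\frac9k\right)r(MN).\qquad\blacksquare
$$
\bigskip

From (\ref{longer}) and Lemma \ref{shorten_lemma} we obtain
$$
r(MN)\ \geq\ \left(1-\frac9{\sqrt k}-\frac{17}k\right)r(M)\,r(N)
\ \geq\ \left(1-\frac{11}{\sqrt k}\right)r(M)\,r(N),
$$
which is Theorem \ref{product_theorem}.\ \ \ \ $\blacksquare$

\section{Proof of Theorem \ref{main_theorem}}

Theorem \ref{product_theorem} supplies dense $k$-free sets at many scales, and we need
to join them into one set. Placing $k$-free sets in geometrically spaced blocks is a
standard device. When $k$ is large the gaps between the blocks can be very short, and
this yields an asymptotic formula for $f(k)$ in terms of $r_k$.

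\begin{proposition}\label{formula_prop}
Let
$$
\Sigma\ =\ \sum_{n=1}^\infty\frac{r(n)}{n(n+1)}.
$$
For all sufficiently large $k$ we have $(1-O(1/k))\,\Sigma\leq f(k)\leq\Sigma$.
\end{proposition}

\noindent {\bf Proof of the Proposition.} Since $1/a=\sum_{n\geq a}1/(n(n+1))$, every
$k$-free set $A$ of positive integers satisfies
$$
\sum_{a\in A}\frac1a\ =\ \sum_{n=1}^\infty\frac{|A\cap[1,n]|}{n(n+1)}\ \leq\ \Sigma.
$$
This is the upper bound.

For the lower bound, let $\epsilon=2/(k-1)$, and for $j\geq0$ let
$$
K_j\ =\ \{n\in{\mathbb Z}\ :\ (1+\epsilon)2^j\leq n<2^{j+1}\}.
$$
Every increasing $k$-term progression in $\bigcup_jK_j$ lies in a single block. Indeed,
if its last term is in $K_j$, then its common difference is less than
$2^{j+1}/(k-1)=\epsilon2^j$. So whenever a term lies in $K_j$, the preceding term exceeds
$2^j$, and must also lie in $K_j$. It follows that if each $A_j\subseteq K_j$ is
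$k$-free, then so is $\bigcup_jA_j$.

The block $K_j$ omits at most $\epsilon2^j+1$ of the integers in $[2^j,2^{j+1})$, and so
\begin{equation}\label{block_weight}
\sum_{n\in K_j}\frac1n\ \geq\ \log2-\epsilon-2^{-j}.
\end{equation}

To choose the sets $A_j$, put
$$
s\ =\ \lceil\log_2k\rceil\qquad\mbox{and}\qquad
\Delta_i\ =\ \max_{2^i\leq n<2^{i+1}}\frac{r(n)}n\ \leq\ 1.
$$
Given $j\geq 0$, take $T\geq2^{j+s}$ and a $k$-free set $E\subseteq\{1,\dots,T\}$ with
$|E|=\Delta_{j+s}T$. There are $T+2^j-1$ integers $u$ for which $\{1,\dots,T\}+u$ meets
$[2^j,2^{j+1})$. If we pick one of them uniformly at random, then each $n\in K_j$ lies in
$E+u$ with probability
$$
\frac{|E|}{T+2^j-1}\ \geq\ \frac{\Delta_{j+s}}{1+1/k}.
$$
So for some $u$, the $k$-free set $A_j=(E+u)\cap K_j$ satisfies
$$
\sum_{a\in A_j}\frac1a\ \geq\ \frac{\Delta_{j+s}}{1+1/k}\sum_{n\in K_j}\frac1n.
$$
Summing over $j$ and using (\ref{block_weight}), we get
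$$
\left(1+\frac1k\right)f(k)\ \geq\ (\log2-\epsilon)\sum_{i\geq s}\Delta_i\ -\ 2.
$$
On the other hand, $\sum_{2^i\leq n<2^{i+1}}1/(n+1)\leq\log2$ for every $i$, and so
$$
\Sigma\ \leq\ (\log2)\left(s+\sum_{i\geq s}\Delta_i\right).
$$
These two inequalities give
$$
f(k)\ \geq\ \left(1-O\left(\frac1k\right)\right)\Sigma\ -\ O(\log k).
$$
By Gerver's bound (\ref{gerver_bound}) we have $\Sigma\geq f(k)\geq\frac12k\log k$ for
large $k$, so the last error term is $O(\Sigma/k)$.\ \ \ \ $\blacksquare$
\bigskip

Now suppose that $k>121$, $N\geq8$ and $r(N)\geq\alpha N$, and let $\eta=11/\sqrt k$.
Repeated use of Theorem \ref{product_theorem} gives, for every $j\geq1$,
$$
\frac{r(N^j)}{N^j}\ \geq\ \alpha_j\ :=\ (1-\eta)^{j-1}\alpha^j.
$$
For $n<N^j$, inequality (\ref{subadditive}) gives $r(N^j)\leq(N^j/n+1)\,r(n)$, and hence
$$
\frac{r(n)}n\ \geq\ \frac{\alpha_j}{1+n/N^j}\ \geq\ \alpha_j\left(1-\frac n{N^j}\right).
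$$
Consequently,
$$
\sum_{N^{j-1}\leq n<N^j}\frac{r(n)}{n(n+1)}\ \geq\
\alpha_j\left(\log\frac{N^j+1}{N^{j-1}+1}-1\right)\ \geq\ \alpha_j(\log N-2).
$$
Summing the geometric series, we find that
$$
\Sigma\ \geq\ \frac{\alpha}{1-\alpha+\eta\alpha}\,(\log N-2),
$$
and (\ref{general}) follows from Proposition \ref{formula_prop}.

Finally, take $N=W(k)-1$. Since $\{1,\dots,N\}$ is a union of two $k$-free sets, we may
take $\alpha=1/2$, and then (\ref{general}) gives
\begin{equation}\label{last}
f(k)\ \geq\ \left(1-O\left(\frac1k\right)\right)\frac{\log W(k)-3}{1+11/\sqrt k}.
\end{equation}
To absorb the $3$, we use the classical counting bound of Erd\H os and Rado
\cite{erdosrado}. The set $\{1,\dots,n\}$ contains fewer than $n^2/2$ increasing $k$-term
progressions, and in a random two-coloring each is monochromatic with probability
$2^{1-k}$. Hence $W(k)>2^{k/2}$, and $3=O(\log W(k)/k)$. So (\ref{last}) becomes
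$$
f(k)\ \geq\ \left(1-O\left(\frac1{\sqrt k}\right)\right)\log W(k),
$$
as required.\ \ \ \ $\blacksquare$

\end{document}
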